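\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\eL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\BCP}{\mathrm{BCP}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Proof}{\noindent\textbf{Proof. }}
\newcommand{\Proofof}[1]{\noindent\textbf{Proof of #1. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Binomial Convoluted Poisson Approximation\\ without Perturbation Conditions}
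\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A sum of indicators is approximated by the convolution of a binomial and a Poisson distribution, with no restriction on the success probabilities. For independent indicators, the total variation distance to any such convolution is determined, up to absolute constants, by the first four factorial cumulants. With $r$ binomial factors, $2r+2$ cumulants suffice. For dependent indicators, the perturbation conditions of Upadhye, \v Cekanavi\v cius and Vellaisamy are removed. Their smoothness terms also disappear when the success probabilities stay below $1/2$, and examples show that this threshold is sharp. The exact order of approximation for $(1,1)$-runs is obtained as an application.

\vspace*{.3cm}\noindent\emph{Keywords:} Binomial distribution, cumulants, lower bounds, Poisson binomial distribution, Stein's method, total variation norm.

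\vspace*{.3cm}\noindent\emph{MSC 2020 Subject Classification}: Primary 60F05; Secondary 62E17.
\end{abstract}

\section{Introduction}

Stein's method gives good bounds when the approximating distribution has a first order Stein operator; see Barbour {\it et al.}~(1992) and Brown and Xia (2001). The natural operator of a convolution has higher order. It is usually treated as a perturbation of a simpler one, following Barbour and Xia (1999) and Barbour {\it et al.}~(2007), and this restricts the parameters.

Let $W=\sum_{i=1}^n\II_i$ be a sum of indicators with $\PP(\II_i=1)=p_i=1-q_i\in(0,1)$, and put
\[
\lambda_k=\sum_{i=1}^np_i^k,\qquad \sigma^2=\sum_{i=1}^np_iq_i,\qquad v=\sqrt{1+\sigma^2}.
\]
Upadhye, \v Cekanavi\v cius and Vellaisamy (2017), henceforth UCV, approximated $W$ by $\BCP=\Bi(M,p)*\Po(\alpha)$, where $M$ is an integer, $0\le\delta<1$ and
\begin{equation}\label{par}
p=1-q=\lambda_3/\lambda_2,\qquad M+\delta=\lambda_2^3/\lambda_3^2,\qquad \alpha=\lambda_1-Mp.
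\end{equation}
Their two main bounds, Theorems 4.1 and 4.4, require respectively
\begin{equation}\label{theta}
\max\Big\{p,\frac{Mp^2}{(1-2p)^2\lambda_1}\Big\}<\frac12
\qquad\text{and}\qquad \frac{\alpha}{q\lfloor M+\alpha/p\rfloor}<\frac12 .
\end{equation}
Both conditions fail for large $n$ if, for example, half of the $p_i$ equal $0.1$ and the others $0.9$. Su, Ulyanov and Wang (2022) and Su and Wang (2023) treated locally dependent summands, still under the second condition.

For independent indicators, upper and lower bounds of the same order are known for the Poisson approximation (Barbour and Hall (1984)) and the one-parameter binomial approximation (Ehm (1991)). Upper bounds of higher accuracy were given by Roos (2000) and Pek\"oz {\it et al.}~(2009). Kontorovich (2026) found the order of the distance between two Poisson binomial laws whose parameters are ordered coordinatewise, in which case it is governed by the means. We are not aware of an earlier two-sided bound for a three-parameter approximation.

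In this paper, (\ref{theta}) is removed and the exact order is found in the independent case. Write $\norm{\cdot}$ for the total variation norm, which is twice the total variation metric, and let
\[
V=\lambda_4-\lambda_3^2/\lambda_2=\sum_{i=1}^np_i^2(p_i-p)^2.
\]
For independent indicators and all $p_i$, we prove that
\begin{equation}\label{mainind}
\norm{\eL(W)-\BCP}\asymp\frac{V}{v^4}+\frac{\delta p^2}{v^2},
\end{equation}
where $\asymp$ means equality up to absolute constant factors. No other choice of parameters improves the first term. For arbitrary indicators and every $t\in[0,1/2)$, we prove that
\begin{equation}\label{maindep}
\norm{\eL(W)-\BCP}\le C\bigg\{\frac{V}{v^4}+\frac{\delta p^2}{v^2}+\frac{\eta+\min(N_t,v^2)\,d_1}{(1-2t)v^2}\bigg\}.
\end{equation}
Here $N_t$ is the number of $i$ with $p_i>t$, while $\eta$ and $d_1$ are the measures of dependence and smoothness recalled in (\ref{etad}). One would like to drop $d_1$ altogether. We show that this is impossible once the $p_i$ may lie on both sides of $1/2$.

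Section 2 introduces a birth-death operator for convolutions of Bernoulli and Poisson laws. Section 3 contains the estimates which replace the perturbation technique. Section 4 applies them to sums of indicators, and contains the proofs of (\ref{mainind}) and (\ref{maindep}), the counterexamples and the application to runs.

\section{A Birth-Death Operator for Convolutions}

Throughout, $C$ and $c$ are positive constants, absolute unless stated otherwise. A summable sequence $a=(a_j)_{j\ge0}$, extended by zero to $j<0$, is identified with its generating function, and $\norm a=\sum_j|a_j|$. We write $w=z-1$, so that $(wa)_j=a_{j-1}-a_j$. Also, $\Delta g(j)=g(j+1)-g(j)$ and $d(X)=\norm{w^2\eL(X)}$.

Let $Z=Z_0+\sum_{i=1}^nJ_i$ have independent summands $Z_0\sim\Po(\alpha)$, $\alpha\ge0$, and $J_i\sim\Bi(1,p_i)$. In this section, $\alpha$ and the $p_i$ are arbitrary. Denote the law, mean and variance of $Z$ by $\pi$, $\mu$ and $s^2$, and the law of $Z-J_i$ by $\pi^{(i)}$. These laws are log-concave, being convolutions of log-concave laws.

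\subsection{Preliminary Estimates}

The following standard facts hold for all $p_i\in[0,1]$.

\begin{lemma}\label{Lbasic}
For $|h|\le1$ and $|u|\le|\vartheta|\le\pi$,
\begin{gather}
1\le \ee^{-h\mu}\pi(\ee^h)\le \ee^{s^2h^2},\label{mgf}\\
|\pi(\ee^{h+\ii\vartheta})|\le|\pi(\ee^{h+\ii u})|\exp\{-s^2(\cos u-\cos\vartheta)/\ee\}.\label{decay}
\end{gather}
Moreover, $d(Z)\le C/(1+s^2)$.
\end{lemma}

\Proof It suffices to check (\ref{mgf}) and (\ref{decay}) for each summand. The first follows from Jensen's inequality and $\ee^x\le1+x+x^2$ for $|x|\le1$. The second is immediate for $Z_0$. For $J_i$, use
\[
|q_i+p_i\ee^{h+\ii\vartheta}|^2=|q_i+p_i\ee^{h+\ii u}|^2-2p_iq_i\ee^h(\cos u-\cos\vartheta),\qquad |q_i+p_i\ee^{h+\ii u}|^2\le \ee^{h+1}.
\]
Unimodality, Fourier inversion and (\ref{decay}) give $\norm{w\pi}=2\max_j\pi_j\le C(1+s^2)^{-1/2}$. To bound $d(Z)$, split $Z$ into two independent sums of the same type, each with variance at least $s^2/2-1/4$, and multiply their bounds. \qed

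\subsection{The Operator}

Now let $0<p_i<1$. For $j$ in the support of $Z$, define
\[
\tau^{(i)}_j=\frac{p_iq_i\pi^{(i)}_j}{\pi_j}=p_i\PP(J_i=0\mid Z=j),\qquad
\tau_j=\alpha+\sum_i\tau^{(i)}_j,
\]
\[
\beta_j=\tau_j+j-\mu=\EE\Big(Z_0+\sum_iq_iJ_i\Bigm|Z=j\Big).
\]
Outside the support, set $\tau_j=\tau_j^{(i)}=0$. We have $\beta_0=0$ and
$\beta_{j+1}\pi_{j+1}=\alpha\pi_j+\sum_ip_iq_i\pi^{(i)}_j=\tau_j\pi_j$. Hence
\begin{equation}\label{BD}
\tau_jg(j+1)-\beta_jg(j)=\tau_j\Delta g(j)-(j-\mu)g(j)
\end{equation}
is a Stein operator for $Z$. Its second form is the covariance identity of Cacoullos and Papathanasiou (1989).

By log-concavity, $\PP(J_i=1\mid Z=j)$ and $\EE(Z_0\mid Z=j)=\alpha\pi_{j-1}/\pi_j$ are nondecreasing in $j$. Thus $\tau$ is nonincreasing and $\beta$ is nondecreasing on the support. Since $\beta_j-\tau_j=j-\mu$, it follows that $|\Delta\tau|\le1$ there. As $\EE\tau_Z=s^2$, we get
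\begin{equation}\label{tau}
|\tau_j-s^2|\le\EE|Z-j|\le s+|j-\mu|.
\end{equation}

Let $W$ be any random variable with values in the support of $Z$, mean $\mu$ and finite variance. Denote its law by $P$, and put
\[
\nu=P-\pi,\qquad K_j=\Cov(W,\mathbf 1\{W>j\})=\sum_{k\le j}(\mu-k)P_k,\qquad b_j=\tau_jP_j-K_j .
\]
Then $K_j\ge0$, $\sum_jK_j=\Var W$ and $b_0=0$. With $\ell_j=P_j/\pi_j$, we have, for $j\ge1$ in the support,
\begin{equation}\label{db}
b_j-b_{j-1}=\beta_jP_j-\tau_{j-1}P_{j-1}=\tau_{j-1}\pi_{j-1}(\ell_j-\ell_{j-1}).
\end{equation}
In particular, $b=0$ when $P=\pi$.

\begin{lemma}\label{Lstein}
(i) If $s\ge3$, then $\norm\nu\le4\norm b/s^2$.

(ii) If $\max_ip_i\le t<1$, then $\norm\nu\le2\norm b/\{(1-t)\max(1,\mu)\}$.
\end{lemma}

\Proof For a set $A$, let $g$ solve the Stein equation for (\ref{BD}) with right-hand side $\mathbf 1_A(j)-\PP(Z\in A)$. We use Theorem 2.10 of Brown and Xia (2001); see also Lemma 9.2.1 of Barbour {\it et al.}~(1992). It shows that, for nonincreasing birth rates and nondecreasing death rates,
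\[
|\Delta g(j)|\le1/\max(\tau_j,\beta_j)
\]
whenever $j\ge1$ and $j+1$ is in the support. Summation by parts gives $\sum_{j\in A}\nu_j=\sum_jb_j\Delta g(j)$. The endpoints do not contribute, since $b_0=0$, and $b_n=0$ if the support ends at $n$. It remains to bound $\max(\tau_j,\beta_j)$ from below.

By monotonicity and (\ref{tau}), it is at least $\min(\tau_{\lfloor\mu\rfloor},\beta_{\lceil\mu\rceil})\ge s^2-s-1$, which exceeds $s^2/2$ for $s\ge3$. In case (ii), $\beta_j\ge(1-t)j$ and hence $\tau_j\ge\mu-tj$. So $\beta_j\ge1-t$ for $j\ge1$, and $t\beta_j+(1-t)\tau_j\ge(1-t)\mu$. \qed

\section{Bounds without Perturbation Conditions}

We give two ways of estimating $b$. The first is a contraction argument, which will apply to success probabilities below $1/2$.

\begin{lemma}\label{Lcontr}
Let $i$ range over a finite set and let $0\le\varrho_i\le\varrho<1$. For $-1\le j\le n$, let $\omega_j=(\omega^{(i)}_j)_i$ be a probability vector, $x_j=(x_j^{(i)})_i$ a real vector and $b_j=\sum_ix^{(i)}_j$. Suppose that $x_{-1}=0$ and
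\[
x^{(i)}_j+\varrho_ix^{(i)}_{j-1}=-\varrho_i\omega^{(i)}_{j-1}(b_j-b_{j-1})+f^{(i)}_j,\qquad 0\le j\le n.
\]
Then $\sum_j|b_j|\le(1-\varrho)^{-1}\sum_{i,j}|f^{(i)}_j|$.
\end{lemma}

\Proof Let $|\cdot|_1$ be the $\ell^1$-norm in $i$, and put $y_j=x_j-b_j\omega_j$. The coordinates of $y_j$ sum to zero, so its positive and negative parts both have norm $|y_j|_1/2$. Therefore
\begin{equation}\label{zero}
\Big|\sum_i\varrho_iy^{(i)}_j\Big|\le\frac\varrho2|y_j|_1,\qquad
\sum_i\varrho_i|y^{(i)}_j|+\Big|\sum_i\varrho_iy^{(i)}_j\Big|\le\varrho|y_j|_1 .
\end{equation}
Fix $j$, and set $\xi_i=f^{(i)}_j-\varrho_iy^{(i)}_{j-1}$ and $a=\sum_i\varrho_i\omega^{(i)}_{j-1}\ge0$. The recursion reads $x^{(i)}_j=\xi_i-\varrho_i\omega^{(i)}_{j-1}b_j$. Hence
\[
(1+a)b_j=\sum_i\xi_i,\qquad y^{(i)}_j=\xi_i-(\varrho_i\omega^{(i)}_{j-1}+\omega^{(i)}_j)b_j ,
\]
and so $|y_j|_1\le|\xi|_1+|\sum_i\xi_i|$. By (\ref{zero}),
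\[
|y_j|_1\le2|f_j|_1+\varrho|y_{j-1}|_1,\qquad |b_j|\le|f_j|_1+\frac\varrho2|y_{j-1}|_1 .
\]
Summing the first inequality gives $\sum_j|y_j|_1\le2(1-\varrho)^{-1}\sum_j|f_j|_1$. Now sum the second. \qed

The second estimate holds for all success probabilities, at the cost of a smoothness term. It uses a discrete Landau--Kolmogorov inequality, a tool applied to distributional approximation by R\"ollin and Ross (2015).

\begin{lemma}\label{Labs}
In the setting of Lemma \ref{Lstein}, suppose that $\Var W\le2s^2$ and
\[
b_j=a_j\nu_j+B(w\nu)_j+R_j,
\]
where $|B|\le s^2$ and $|a_j|\le s+2|j-\mu|$ on the support of $Z$. Then
$\norm\nu\le C\{(1+\norm R)s^{-2}+d(W)\}$.
\end{lemma}

\Proof As $\norm\nu\le2$, we may assume $s\ge32$. Splitting the sum at $|j-\mu|=s^2/64$, we obtain
\[
\sum_j|a_j\nu_j|\le\Big(s+\frac{s^2}{32}\Big)\norm\nu+\frac{128}{s^2}(\Var W+s^2)\le\frac{s^2}{16}\norm\nu+384.
\]
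The identity $z^k-1=kw+w^2\sum_{l=0}^{k-2}(k-1-l)z^l$, with $k=64$, and Lemma \ref{Lbasic} give
\[
\norm{w\nu}\le\norm\nu/32+32\norm{w^2\nu}\le\norm\nu/32+32\,d(W)+Cs^{-2}.
\]
Thus Lemma \ref{Lstein}(i) yields $\norm\nu\le\frac38\norm\nu+C\{(1+\norm R)s^{-2}+d(W)\}$. \qed

Consider now any $M\in\mathbb N$, $0<p<1$ and $\alpha>0$, with $q=1-p$, $\mu=Mp+\alpha$ and $s^2=Mpq+\alpha$. By Proposition 2.2 of UCV, $\Bi(M,p)*\Po(\alpha)$ has the Stein operator
\[
(\mathcal Ag)(j)=(\mu-pj)g(j+1)-qjg(j)+p\alpha\Delta g(j+1).
\]

\begin{theorem}\label{Top}
Let $W$ be a nonnegative integer-valued random variable with mean $\mu$ and finite variance. Suppose that $|\EE(\mathcal Ag)(W)|\le\varepsilon\sup_j|\Delta g(j)|$ for all bounded $g$. Then
\[
\norm{\eL(W)-\Bi(M,p)*\Po(\alpha)}\le C\Big\{\frac{1+\varepsilon}{s^2}+d(W)\Big\}.
\]
If $p<1/2$, the left-hand side is also at most $2\varepsilon/\{q(1-2p)\max(1,\mu)\}$.
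\end{theorem}

\begin{remark}\rm
The second condition in (\ref{theta}) is used by UCV, Su, Ulyanov and Wang (2022) and Su and Wang (2023) to pass from $\varepsilon$ to the distance. Theorem \ref{Top} makes this passage for all parameters, so their estimates of $\varepsilon$ can be used without it. In particular, the order is $O(n^{-1})$ whenever $\varepsilon=O(1)$, $s^2\asymp n$ and $d(W)=O(n^{-1})$.
\end{remark}

\Proofof{Theorem \ref{Top}} Take $Z\sim\Bi(M,p)*\Po(\alpha)$ in Section 2. Summation by parts gives
\[
\EE(\mathcal Ag)(W)=\sum_jR_j\Delta g(j),\qquad R_j=(\mu-pj)P_j+p\alpha P_{j-1}-K_j .
\]
Hence $\norm R\le\varepsilon$ and $\Var W=s^2-\sum_jR_j\le s^2+\varepsilon$. Also,
\begin{equation}\label{bR}
b_j-R_j=(\tau_j-\mu+pj)P_j-p\alpha P_{j-1}.
\end{equation}
Both $b$ and $R$ vanish when $P=\pi$, so the right-hand side of (\ref{bR}) vanishes for $\pi$. Subtracting it, we get
\[
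b_j=\{\tau_j-s^2+p(j-\mu)\}\nu_j-p\alpha(w\nu)_j+R_j .
\]
The first bound is trivial if $\varepsilon>s^2$. Otherwise, it follows from (\ref{tau}) and Lemma \ref{Labs}.

Since $(\tau_j-\mu+pj)\pi_j=p\alpha\pi_{j-1}$, (\ref{bR}) and (\ref{db}) also give, for $j\ge1$,
\[
b_j-R_j=p\alpha\pi_{j-1}(\ell_j-\ell_{j-1})=\frac{p\alpha}{\tau_{j-1}}(b_j-b_{j-1}).
\]
As $\tau_{j-1}\ge\alpha$ and $\norm b<\infty$, we have $\norm b\le\varepsilon+2p\norm b$. Apply Lemma \ref{Lstein}(ii) with $t=p$. \qed

\section{Application to Sums of Indicator Variables}

We return to the sum $W$ of Section 1. Let $W^{(i)}=W-\II_i$, and let $\widetilde W^{(i)}$ have the law of $W^{(i)}$ given $\II_i=1$. The laws of $W$, $W^{(i)}$ and $\widetilde W^{(i)}$ are denoted by $P$, $P^{(i)}$ and $\widetilde P^{(i)}$.

\subsection{The Choice of Parameters}

The parameters (\ref{par}) are always admissible. Indeed, $\lambda_3^2\le\lambda_2^3$ gives $M\ge1$, and $\lambda_2^2\le\lambda_1\lambda_3$ gives $\alpha\ge0$. We have $Mp^2=\lambda_2-\delta p^2$ and, for every real $x$,
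\begin{equation}\label{Vx}
\sum_ip_i^2(p_i-x)^2=V+\lambda_2(x-p)^2 .
\end{equation}
Taking $x=1$ shows that $V\le\sigma^2/4$.

\subsection{Independent Indicators}

It costs little to allow several binomial factors. Let $r\ge1$, and let $Y$ have the generating function
\[
H(z)=\ee^{\alpha_0w}\prod_{l=1}^r(1+\bar p_lw)^{M_l},\qquad \alpha_0\ge0,\quad 0\le\bar p_l\le1,\quad M_l\in\mathbb N.
\]
Define
\[
e_k=\lambda_k-\sum_{l=1}^rM_l\bar p_l^{\,k}-\alpha_0\mathbf 1\{k=1\},\qquad
\cE=\sum_{k=1}^{2r+2}\frac{|e_k|}{v^k}.
\]
For independent indicators, $(-1)^{k-1}(k-1)!\,e_k$ is the difference of the $k$th factorial cumulants of $W$ and $Y$.

\begin{theorem}\label{Tind}
Let the $\II_i$ be independent. There are constants $c_r,C_r>0$, depending only on $r$, such that
\[
c_r\min(1,\cE)\le\norm{\eL(W)-\eL(Y)}\le C_r\min(1,\cE).
\]
\end{theorem}

\begin{corollary}\label{Cind}
Let the $\II_i$ be independent. For all $M'\in\mathbb N$, $p'\in[0,1]$ and $\alpha'\ge0$,
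\begin{multline}\label{allBCP}
\norm{\eL(W)-\Bi(M',p')*\Po(\alpha')}\\
\asymp\min\bigg\{1,\ \frac{|\lambda_1-M'p'-\alpha'|}{v}+\frac{|\lambda_2-M'p'^2|}{v^2}+\frac{\lambda_2|p-p'|}{v^3}+\frac V{v^4}\bigg\}.
\end{multline}
In particular:

(i) relation (\ref{mainind}) holds;

(ii) every choice of $M'$, $p'$ and $\alpha'$ has error at least $cV/v^4$;

(iii) if $\lambda_2\le M$, then the choice $M'=M$, $p'=\sqrt{\lambda_2/M}$, $\alpha'=\lambda_1-Mp'$ has error of exact order $V/v^4+\delta p^3/v^3$.
\end{corollary}

\begin{remark}\rm
(i) Corollaries 4.2 and 4.5 of UCV are upper bounds under (\ref{theta}) and a lower bound on $\sigma^2$. The first has $\lambda_4$ in place of $V$, and the second has additional tail probabilities. Relation (\ref{mainind}) has none of these restrictions or losses, although its constants are not computed.

(ii) Up to constants, Theorem \ref{Tind} contains the two-sided bounds of Barbour and Hall (1984) and Ehm (1991). In those cases $e_1=0$ and $|e_3|+|e_4|\le Ce_2$. Taking $r=2$ and $\bar p_2=1$ gives the exact order for binomial laws with a positive integer shift, studied by Pek\"oz {\it et al.}~(2009).

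(iii) Three cumulants do not suffice for $r=1$. If $81$ of the $p_i$ equal $1/6$ and the remaining $81$ equal $1/12$, then $M=125$ and $\delta=0$, but $V>0$.
\end{remark}

\Proofof{Theorem \ref{Tind}} In this proof, constants may depend on $r$, and $\nu=P-H$. We combine the error formula of Gauss--Radau quadrature with Cauchy's formula, whose use for Bernoulli sums is classical; see Shorgin (1977).

\emph{Step 1: an identity.} Let $m$ be the signed measure on $[0,1]$ obtained by placing masses $p_i$ at $p_i$, $-\alpha_0$ at $0$, and $-M_l\bar p_l$ at $\bar p_l$. Then $\int x^{k-1}dm=e_k$ and
\[
\Lambda(w):=\frac{P'(z)}{P(z)}-\frac{H'(z)}{H(z)}=\int\frac{m(dx)}{1+xw}.
\]
Put $y_0=0$ and $y_{2l-1}=y_{2l}=\bar p_l$, and define
\[
\Pi_k(x)=\prod_{l<k}(x-y_l),\qquad Q_k(w)=\prod_{l\le k}(1+y_lw),\qquad \kappa_k=\int\Pi_k\,dm .
\]
The polynomial $\Pi_{2r+1}(x)=x\prod_l(x-\bar p_l)^2$ is nonnegative on $[0,1]$ and vanishes at $0$ and at each $\bar p_l$. Thus $\kappa_{2r+1}=\sum_i\gamma_i$, where $\gamma_i=p_i\Pi_{2r+1}(p_i)\ge0$. Applying
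\[
\frac1{1+xw}=\frac1{1+y_lw}-\frac{w(x-y_l)}{(1+y_lw)(1+xw)}
\]
successively for $l=0,\dots,2r$, we obtain
\begin{equation}\label{newton}
\Lambda(w)=\sum_{k=0}^{2r}\frac{\kappa_k(-w)^k}{Q_k(w)}+\frac{(-w)^{2r+1}}{Q_{2r}(w)}\sum_i\frac{\gamma_i}{1+p_iw}.
\end{equation}
The vectors $(\kappa_0,\dots,\kappa_{2r+1})$ and $(e_1,\dots,e_{2r+2})$ are related by a lower triangular matrix with unit diagonal and bounded entries. Since $v\ge1$,
\begin{equation}\label{equiv}
c\,\cE\le\sum_{k=0}^{2r+1}\frac{|\kappa_k|}{v^{k+1}}\le C\cE .
\end{equation}

\emph{Step 2: the lower bound.} We may assume $\norm\nu\le1/4$. Let $0<a\le1/2$, $0\le\vartheta\le a/v$ and $z=\ee^{\ii\vartheta}$. Then
\[
|P(z)|^2=\prod_i\big(1-4p_iq_i\sin^2(\vartheta/2)\big)\ge1-\sigma^2\vartheta^2\ge3/4,
\]
so $|H(z)/P(z)-1|\le2\norm\nu\le1/2$. The function $L(\vartheta)=\int_0^w\Lambda(\zeta)\,d\zeta$ is continuous, vanishes at $0$ and satisfies $\ee^{-L}=H/P$. Hence $-L$ is the principal logarithm of $H/P$, and $|L(\vartheta)|\le4\norm\nu$.

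On the other hand, (\ref{newton}), the inequalities $\gamma_i\ge0$ and $w=\ii\vartheta(1+O(\vartheta))$ give
\[
\bigg|L(\vartheta)-\sum_{k=0}^{2r+1}\frac{(-1)^k\kappa_k(\ii\vartheta)^{k+1}}{k+1}\bigg|\le CaS,\qquad S=\sum_{k=0}^{2r+1}|\kappa_k|\Big(\frac av\Big)^{k+1}.
\]
All norms on polynomials of degree at most $2r+2$ are equivalent. After rescaling to $[0,1]$, this shows that the polynomial on the left has modulus at least $cS$ at some $\vartheta\in[0,a/v]$. Both $c$ and $C$ are independent of $a$. Fixing $a$ sufficiently small, we get $4\norm\nu\ge cS/2$, and (\ref{equiv}) gives the lower bound.

\emph{Step 3: choice of contours.} For the upper bound, we may assume $\cE\le1/4$. Then $|\EE Y-\lambda_1|\le v$ and $|\Var Y-\sigma^2|\le v^2/2$. So both $\sigma^2$ and $\Var Y$ lie in $[v^2/2-1,\,3v^2/2]$.

There is an $h$, of either prescribed sign, such that
\begin{equation}\label{h}
\frac1{2v}\le|h|\le\frac1v,\qquad |1-\bar p_l-\bar p_l\ee^h|\ge\frac1{100rv}\quad(1\le l\le r).
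\end{equation}
Indeed, the last inequality always holds if $\bar p_l\le1/8$. If $\bar p_l>1/8$, then $\bar p_l\ee^h$ has derivative at least $1/22$ on $[-1,1]$, so the excluded values of $h$ have measure at most $0.44/(rv)$.

Let $z=\ee^{h+\ii u}$ with $|u|\le\pi$. Then $|1+\bar p_lw|\ge c$ for $|u|\le\pi/2$, and $|1+\bar p_lw|\ge c/v$ otherwise, by (\ref{h}). Consequently,
\begin{equation}\label{Q}
|Q_k(w)|^{-1}\le C(1+v|u|)^{2r},\qquad |w|\le C(1+v|u|)/v .
\end{equation}

\emph{Step 4: the upper bound.} Let $z=\ee^{h+\ii\vartheta}$ with $|\vartheta|\le\pi$. Since $(P/H)'=P\Lambda/H$,
\begin{equation}\label{int}
\nu(z)=H(z)\int_1^z\frac{P(\zeta)\Lambda(\zeta-1)}{H(\zeta)}\,d\zeta .
\end{equation}
We integrate along the real segment from $1$ to $\ee^h$, and then along the circular arc to $z$. This path avoids the zeros of $H$. In $P\Lambda$, the last denominators in (\ref{newton}) cancel, because $P/(1+p_iw)=P^{(i)}$.

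At a point $\zeta=\ee^{h+\ii u}$ of the arc, Lemma \ref{Lbasic} bounds $|P(\zeta)|$ and all $|P^{(i)}(\zeta)|$ by
$C\ee^{h\lambda_1}\exp\{-\sigma^2(1-\cos u)/\ee\}$. It also gives
\[
|H(z)/H(\zeta)|\le\exp\{-\Var Y(\cos u-\cos\vartheta)/\ee\}.
\]
The product of these two bounds is at most $C\ee^{h\lambda_1}\ee^{-cv^2\vartheta^2}$. By (\ref{newton}), (\ref{equiv}) and (\ref{Q}), the arc therefore contributes to (\ref{int}) at most
\[
C\cE\,v|\vartheta|\,(1+v|\vartheta|)^{4r+1}\ee^{h\lambda_1}\ee^{-cv^2\vartheta^2}.
\]
The segment has length at most $C/v$. On it, $Q_k\ge c$, and $P/H$ and $P^{(i)}/H$ are at most $C$ by (\ref{mgf}). So the integrand is at most $Cv\cE$ in modulus. Since $|H(z)|\le C\ee^{h\lambda_1}\ee^{-cv^2\vartheta^2}$, we conclude that
\[
|\nu(\ee^{h+\ii\vartheta})|\le C\cE\,\ee^{h\lambda_1}(1+v|\vartheta|)^{4r+2}\ee^{-cv^2\vartheta^2}.
\]
Apply Cauchy's formula with $h>0$ for $j\ge\lambda_1$, and with $h<0$ for $j<\lambda_1$. It gives
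\[
|\nu_j|\le C\cE v^{-1}\exp\{-|j-\lambda_1|/(2v)\}.
\]
Summation over $j$ completes the proof. \qed

\Proofof{Corollary \ref{Cind}} For $r=1$ and $\bar p_1=p'$, we have $\kappa_0=e_1$, $\kappa_1=e_2$, $\kappa_2=\lambda_2(p-p')$ and, by (\ref{Vx}), $\kappa_3=V+\lambda_2(p-p')^2$. So (\ref{allBCP}) follows from (\ref{equiv}). Parts (i) and (ii) are immediate, since $V/v^4$ and $\delta p^2/v^2$ are at most $1$. In (iii), $p'\le1$ and $Mp'\le\lambda_2^2/\lambda_3\le\lambda_1$, so the parameters are admissible. The first two terms of the sum in (\ref{allBCP}) vanish, and
$\lambda_2(p'-p)=(M+\delta)p^3(\sqrt{1+\delta/M}-1)\asymp\delta p^3$. \qed

\subsection{Dependent Indicators}

Let $W^*$ be a sum of independent indicators with the same $p_i$. Define
\begin{equation}\label{etad}
F^{(i)}_j=\Cov(\II_i,\mathbf 1\{W^{(i)}>j\}),\qquad \eta=\sum_i\norm{F^{(i)}},\qquad d_1=\max_id(W^{(i)}).
\end{equation}
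Since $F^{(i)}_j=p_i\{\PP(\widetilde W^{(i)}>j)-\PP(W^{(i)}>j)\}$, we have
\[
\eta\le\sum_ip_i\EE|\widetilde W^{(i)}-W^{(i)}|
\]
for any couplings, with equality for the quantile couplings. Recall that $N_t=\#\{i:p_i>t\}$.

\begin{theorem}\label{Tdep}
For arbitrary indicators and every $t\in[0,1/2)$,
\begin{equation}\label{dep}
\norm{\eL(W)-\eL(W^*)}\le C\,\frac{\eta+\min(N_t,v^2)\,d_1}{(1-2t)v^2}.
\end{equation}
If $\max_ip_i\le t<1/2$, then
\begin{equation}\label{depsmall}
\norm{\eL(W)-\eL(W^*)}\le\frac{2\eta}{(1-t)(1-2t)\max(1,\lambda_1)}.
\end{equation}
\end{theorem}

Combining this with (\ref{mainind}) for $W^*$ gives the following.

\begin{corollary}\label{Cdep}
The bound (\ref{maindep}) holds for arbitrary indicators. If all $p_i\le t<1/2$, or all $p_i\ge1-t>1/2$, then
\[
\norm{\eL(W)-\BCP}\le C\bigg\{\frac V{v^4}+\frac{\delta p^2}{v^2}+\frac{\eta}{(1-2t)v^2}\bigg\}.
\]
\end{corollary}

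The case $p_i\ge1-t$ follows by applying (\ref{dep}) to the indicators $1-\II_i$, which have the same $\eta$ and $v$.

\begin{remark}\rm
(i) Up to an absolute constant, (\ref{maindep}) with $t=1/3$ implies Theorem 4.1 of UCV. Their bound is at least $(d_1\lambda_4+\delta p^2+\eta)/\lambda_1$, and their hypothesis implies $v^2\ge\lambda_1/2$. Moreover, $N_{1/3}\le81\lambda_4$ and $V\le\lambda_4$, while $d_1\ge c/v^2$ if $\eta\le v^2/2$, by (\ref{dlow}) below.

(ii) The bound displayed in Corollary \ref{Cdep} contains none of the smoothness terms, pairwise terms or tail probabilities of Theorem 4.4 of UCV. Outside its range, we do not claim that (\ref{maindep}) is always smaller than that theorem's bound where the latter applies. The term with $d_1$ need not be sharp for a given $W$, as the independent case shows.

(iii) Inequality (\ref{depsmall}) has the form of the coupling bound for Poisson approximation in Barbour {\it et al.}~(1992), but without a contribution from $\lambda_2$. The constant $2$ is best possible as $t\to0$. Indeed, for $n=2$ the left-hand side equals $4|\Cov(\II_1,\II_2)|=2\eta$.
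\end{remark}

\Proofof{Theorem \ref{Tdep}} Take $Z=W^*$ in Section 2, so that $\mu=\lambda_1$, $s=\sigma$ and there is no Poisson summand. From $z^W=z^{W^{(i)}}(1+w\II_i)$ and the definition of $F^{(i)}$,
\begin{equation}\label{PP}
P=P^{(i)}+p_iw\widetilde P^{(i)},\qquad p_i(\widetilde P^{(i)}-P^{(i)})=wF^{(i)}.
\end{equation}
Therefore
\begin{equation}\label{key}
(1+p_iw)\widetilde P^{(i)}=P+wF^{(i)}/p_i .
\end{equation}
Next, $\mathbf 1\{W>j\}=\mathbf 1\{W^{(i)}>j\}+\II_i\mathbf 1\{W^{(i)}=j\}$ gives
$\Cov(\II_i,\mathbf 1\{W>j\})=F^{(i)}_j+p_iq_i\widetilde P^{(i)}_j$. Summing over $i$ and $j$ shows that $\Var W\le\sigma^2+\eta$. Summing over $i$ alone shows that $b=\sum_ix^{(i)}$, where
\begin{equation}\label{x}
x^{(i)}_j=\tau^{(i)}_jP_j-p_iq_i\widetilde P^{(i)}_j-F^{(i)}_j .
\end{equation}

\emph{Step 1: small probabilities.} Put $\omega^{(i)}_j=\tau^{(i)}_j/\tau_j$ for $0\le j<n$, and choose the probability vectors $\omega_{-1}$ and $\omega_n$ arbitrarily. For $1\le j\le n$, the relation $\pi_j=q_i\pi^{(i)}_j+p_i\pi^{(i)}_{j-1}$ and (\ref{db}) give
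\begin{align*}
q_i\tau^{(i)}_jP_j+p_i\tau^{(i)}_{j-1}P_{j-1}&=p_iq_i\{P_j-p_i\pi^{(i)}_{j-1}(\ell_j-\ell_{j-1})\}\\
&=p_iq_iP_j-p_i\omega^{(i)}_{j-1}(b_j-b_{j-1}).
\end{align*}
Together with (\ref{key}) and (\ref{x}), this yields
\begin{equation}\label{rec}
q_ix^{(i)}_j+p_ix^{(i)}_{j-1}=-p_i\omega^{(i)}_{j-1}(b_j-b_{j-1})-F^{(i)}_{j-1}.
\end{equation}
This also holds for $j=0$, since $x^{(i)}_0=p_iP_0-\Cov(\II_i,\mathbf 1\{W>0\})=0$.

We apply Lemma \ref{Lcontr} with $\varrho=t/(1-t)$. For each $i$ with $p_i\le t$, take $\varrho_i=p_i/q_i$ and $f^{(i)}_j=-F^{(i)}_{j-1}/q_i$. Merge the other indices into a single index $0$, with
\[
\varrho_0=0,\qquad x^{(0)}=f^{(0)}=\sum_{i:p_i>t}x^{(i)},\qquad \omega^{(0)}=\sum_{i:p_i>t}\omega^{(i)}.
\]
We obtain
\begin{equation}\label{bb}
\norm b\le\frac{\eta+\norm{x^{(0)}}}{1-2t}.
\end{equation}
If $N_t=0$, then $x^{(0)}=0$, and Lemma \ref{Lstein}(ii) proves (\ref{depsmall}). This implies (\ref{dep}), because $\max(1,\lambda_1)\ge v^2/2$.

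\emph{Step 2: large probabilities.} Let $N_t\ge1$. We may assume $\eta\le v^2/2$, since (\ref{dep}) is trivial otherwise. Then $\Var W^{(i)}\le2\Var W+1/2\le4v^2$, so $|P^{(i)}(z)|\ge1/2$ at $z=\ee^{\ii/(2v)}$. Evaluating $w^2P^{(i)}$ at this point gives
\begin{equation}\label{dlow}
d_1\ge c/v^2 .
\end{equation}
Hence (\ref{dep}) is also trivial for $\sigma<3$. Assume $\sigma\ge3$, so that $\Var W\le2\sigma^2$.

Put $D^{(i)}=\pi^{(i)}-\widetilde P^{(i)}$. By (\ref{key}), $(1+p_iw)D^{(i)}=-\nu-wF^{(i)}/p_i$, and so
\[
D^{(i)}=-(1-p_iw)(\nu+wF^{(i)}/p_i)+p_i^2w^2D^{(i)}.
\]
Substituting this into $x^{(i)}_j=\tau^{(i)}_j\nu_j+p_iq_iD^{(i)}_j-F^{(i)}_j$, we get
\begin{equation}\label{xx}
x^{(i)}_j=(\tau^{(i)}_j-p_iq_i)\nu_j+p_i^2q_i(w\nu)_j+R^{(i)}_j,
\end{equation}
where $R^{(i)}=p_i^3q_iw^2D^{(i)}-q_i(1-p_iw)wF^{(i)}-F^{(i)}$. Lemma \ref{Lbasic} and (\ref{PP}) give
$\norm{w^2D^{(i)}}\le C/v^2+d_1+8\norm{F^{(i)}}/p_i$. By (\ref{dlow}),
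\[
\norm{R^{(i)}}\le C(\norm{F^{(i)}}+p_iq_id_1).
\]

Suppose first that $N_t\le(1-2t)\sigma^2/16$. By (\ref{xx}), $\norm{x^{(0)}}\le2N_t\norm\nu+C(\eta+N_td_1)$. Then Lemma \ref{Lstein}(i) and (\ref{bb}) give
\[
\norm\nu\le\frac12\norm\nu+C\frac{\eta+N_td_1}{(1-2t)\sigma^2},
\]
which proves (\ref{dep}).

Suppose now that $N_t>(1-2t)\sigma^2/16$. Then $\min(N_t,v^2)\ge c(1-2t)v^2$, so it suffices to show that $\norm\nu\le C(\eta/v^2+d_1)$. Sum (\ref{xx}) over all $i$, and apply Lemma \ref{Labs} with $a_j=\tau_j-\sigma^2$ and $B=\sum_ip_i^2q_i$. This gives
\[
\norm\nu\le C\{(1+\eta)\sigma^{-2}+d_1+d(W)\}.
\]
By (\ref{PP}), $P=(1+p_iw)P^{(i)}+w^2F^{(i)}$. Choosing $i$ with $\norm{F^{(i)}}\le\eta/n\le\eta/(4\sigma^2)$, we get $d(W)\le d_1+4\eta/\sigma^2$. In view of (\ref{dlow}), the proof is complete. \qed

\subsection{Sharpness of the Threshold}

\begin{proposition}\label{Pex}
(i) Fix $0<a<1/2$. For all large even $n$, there are indicators, half with $p_i=1/2-a$ and half with $p_i=1/2+a$, such that
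\[
\eta\le C(a)\sqrt n,\qquad \norm{\eL(W)-\eL(W^*)}\ge c(a)>0.
\]

(ii) Let $1/4\le t\le1/2$. For all large $n$, there are indicators with $p_1=t$ and $p_2=\dots=p_n=1/4$ such that $\eL(W)\ne\eL(W^*)$ and
\[
\norm{\eL(W)-\eL(W^*)}\ge\frac{c\,\eta}{(1-2t+n^{-1/2})v^2}.
\]
\end{proposition}

In (i), $\eL(W)$ stays away from $\BCP$, by (\ref{mainind}), although $V/v^4+\delta p^2/v^2+\eta/v^2\to0$. So the term with $d_1$ cannot be omitted from (\ref{maindep}), however small $a$ is. Part (ii) shows that the factor $(1-2t)^{-1}$ in (\ref{depsmall}) has the correct order.

\medskip
\Proofof{Proposition \ref{Pex}} We add an alternating sequence to $\pi=\eL(W^*)$. Let $k=\lfloor\sqrt n\rfloor$, $m=\lfloor\lambda_1\rfloor$, $\epsilon>0$ and
\[
T(z)=k^{-2}\Big(\sum_{l=0}^{k-1}(-z)^l\Big)^2,\qquad \varphi(z)=\epsilon z^{m-k}w^2T(z).
\]
Then $\norm T=T(-1)=1$, $|T_j|\le1/k$ and $\norm{(1+z)T}\le2/k$. Hence $\varphi$ is supported on $|j-m|\le k$, with $|\varphi_j|\le4\epsilon/k$, $\norm\varphi=4\epsilon$ and $\sum_j\varphi_j=\sum_jj\varphi_j=0$.

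For real numbers $a_i$ with $\sum_ia_i=\lambda_1$, put
\[
P_j=\pi_j+\varphi_j,\qquad U^{(i)}_j=p_i\pi^{(i)}_{j-1}+\Big(a_i+\frac{j-\lambda_1}n\Big)\varphi_j .
\]
By the local limit theorem, $\pi^{(i)}_j\ge c/\sqrt n$ for $|j-m|\le k+1$ and large $n$. Take $\epsilon=c'/(1+\max_i|a_i|)$ with $c'$ small; in case (i), these constants depend on $a$. Then $P_j>0$ and $0\le U^{(i)}_j\le P_j$ for $0\le j\le n$. Also, $\sum_iU^{(i)}_j=jP_j$.

Every point of $[0,1]^n$ with integer coordinate sum $j$ is a convex combination of $0$--$1$ vectors with $j$ ones. So there are indicators with $\eL(W)=P$ and $\PP(\II_i=1,W=j)=U^{(i)}_j$. They satisfy $\EE\II_i=p_i$ and $\norm{\eL(W)-\eL(W^*)}=4\epsilon$.

Since $U^{(i)}=p_iz\widetilde P^{(i)}$, identity (\ref{key}) gives
\begin{align*}
zwF^{(i)}&=(1+p_iw)U^{(i)}-p_izP\\
&=\{a_i(1-2p_i)+p_i\}\varphi+p_i(a_i-1)(1+z)\varphi+n^{-1}(1+p_iw)(z\varphi'-\lambda_1\varphi).
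\end{align*}
We have $\norm{\varphi/w}\le2\epsilon$ and $\norm{(1+z)\varphi/w}\le4\epsilon/k$. Furthermore,
\[
(z\varphi'-\lambda_1\varphi)/w=\epsilon z^{m-k}\big[w\{zT'+(m-k-\lambda_1)T\}+2zT\big]
\]
has norm at most $\epsilon(2k+4)\le6k\epsilon$. Therefore
\[
\eta\le\epsilon\Big\{2\sum_i|a_i(1-2p_i)+p_i|+\frac4k\sum_i|a_i-1|+6k\Big\}.
\]

For (i), take $a_i=p_i/(2p_i-1)=1/2\pm1/(4a)$. These sum to $n/2=\lambda_1$, the first sum in the bound vanishes, and $\epsilon$ depends only on $a$. For (ii), take $a_i=-1/2$ for $i\ge2$ and $a_1=\lambda_1+(n-1)/2$. Then $\eta\le C\epsilon\{(1-2t)n+\sqrt n\}$, and $v^2\asymp n$. \qed

\subsection{Application to (1,1)-Runs}

Let $X_1,\dots,X_n$ be independent $\Bi(1,p^*)$ variables, where $n\ge4$ and $0<p^*<1$. Put $a=p^*(1-p^*)$ and $W=\sum_{j=2}^nX_j(1-X_{j-1})$. We match factorial cumulants by taking, with $M$ an integer and $0\le\delta<1$,
\[
p=\frac{10n-22}{3n-5}\,a,\qquad M+\delta=\frac{(3n-5)^3}{(10n-22)^2},\qquad \alpha=(n-1)a-Mp .
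\]

\begin{corollary}\label{Cruns}
Uniformly in $n\ge4$ and $0<p^*<1$,
\[
\norm{\eL(W)-\Bi(M,p)*\Po(\alpha)}\asymp\frac{na^4}{(1+na)^2}+\frac{\delta a^2}{1+na}.
\]
Every other choice of the three parameters has error at least $cna^4/(1+na)^2$.
\end{corollary}

\begin{remark}\rm
For fixed $p^*$, the order is exactly $n^{-1}$, whereas Corollary 4.8 of UCV gives $O(1)$. Su, Ulyanov and Wang (2022) obtained the upper bound $O(n^{-1})$ for runs on a circle when $a<1/4$.
\end{remark}

\Proofof{Corollary \ref{Cruns}} Adjacent summands of $W$ cannot both equal $1$, and pairwise nonadjacent summands are jointly independent. Hence, by the classical factorization of the Fibonacci polynomials,
\[
\EE z^W=\sum_{k=0}^{\lfloor n/2\rfloor}\binom{n-k}k(aw)^k=\prod_{j=1}^{\lfloor n/2\rfloor}\Big(1+4aw\cos^2\frac{j\pi}{n+1}\Big).
\]
So $W$ has the law of a sum of independent indicators with success probabilities $4a\cos^2(j\pi/(n+1))$. Their power sums are $\lambda_k=\frac12a^k\{(n+1)\binom{2k}k-4^k\}$ for $k\le n$, that is,
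\[
\lambda_1=(n-1)a,\quad\lambda_2=(3n-5)a^2,\quad\lambda_3=(10n-22)a^3,\quad\lambda_4=(35n-93)a^4 .
\]
Thus the parameters above are those of (\ref{par}). Moreover,
\[
V=\frac{(n+1)(5n-19)}{3n-5}\,a^4\asymp na^4,\qquad p\asymp a,\qquad v^2\asymp1+na,
\]
the last because $a\le1/4$. Apply parts (i) and (ii) of Corollary \ref{Cind}. \qed

\begin{thebibliography}{99}\small
\bibitem{BCX} Barbour, A. D., \v Cekanavi\v cius, V. and Xia, A. (2007). On Stein's method and perturbations. {\it ALEA} {\bf 3}, 31--53.
\bibitem{BH} Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 95}, 473--480.
\bibitem{BHJ} Barbour, A. D., Holst, L. and Janson, S. (1992). {\it Poisson Approximation}. Oxford University Press.
\bibitem{BX} Barbour, A. D. and Xia, A. (1999). Poisson perturbations. {\it ESAIM Probab. Statist.} {\bf 3}, 131--150.
\bibitem{BrX} Brown, T. C. and Xia, A. (2001). Stein's method and birth-death processes. {\it Ann. Probab.} {\bf 29}, 1373--1403.
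\bibitem{CP} Cacoullos, T. and Papathanasiou, V. (1989). Characterizations of distributions by variance bounds. {\it Statist. Probab. Lett.} {\bf 7}, 351--356.
\bibitem{E} Ehm, W. (1991). Binomial approximation to the Poisson binomial distribution. {\it Statist. Probab. Lett.} {\bf 11}, 7--16.
\bibitem{K} Kontorovich, A. (2026). TV homogenization inequalities. arXiv:2601.04079.
\bibitem{PRCS} Pek\"oz, E. A., R\"ollin, A., \v Cekanavi\v cius, V. and Shwartz, M. (2009). A three-parameter binomial approximation. {\it J. Appl. Probab.} {\bf 46}, 1073--1085.
\bibitem{RR} R\"ollin, A. and Ross, N. (2015). Local limit theorems via Landau--Kolmogorov inequalities. {\it Bernoulli} {\bf 21}, 851--880.
\bibitem{R} Roos, B. (2000). Binomial approximation to the Poisson binomial distribution: the Krawtchouk expansion. {\it Theory Probab. Appl.} {\bf 45}, 258--272.
\bibitem{S} Shorgin, S. Ya. (1977). Approximation of a generalized binomial distribution. {\it Theory Probab. Appl.} {\bf 22}, 846--850.
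\bibitem{SUW} Su, Z., Ulyanov, V. V. and Wang, X. (2022). Approximation of sums of locally dependent random variables via perturbation of Stein operator. arXiv:2209.09770.
\bibitem{SW} Su, Z. and Wang, X. (2023). Three-parameter approximations of sums of locally dependent random variables via Stein's method. arXiv:2308.11168.
\bibitem{UCV} Upadhye, N. S., \v Cekanavi\v cius, V. and Vellaisamy, P. (2017). On Stein operators for discrete approximations. {\it Bernoulli} {\bf 23}, 2828--2859. Numbering follows arXiv:1406.6463.
\end{thebibliography}

\end{document}
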